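\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\newcommand{\LL}{\mathfrak L}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\rr}{\mathfrak r}
\newcommand{\NN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
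\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Shadowing on locally compact and pro-Lie groups]
{Shadowing Endomorphisms of Locally Compact and Pro-Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which continuous endomorphisms of an arbitrary locally compact group $G$ have shadowing. An endomorphism $\alpha$ has shadowing if and only if $\LL(\alpha)-\lambda$ is surjective on the complexified Lie algebra of $G$ for every $\lambda$ of modulus one. In particular, shadowing depends only on the restriction of $\alpha$ to the identity component $G_0$. This contains the criteria of Peng for compact groups, Lie groups and totally disconnected locally compact groups.

The same criterion holds for all connected pro-Lie groups. For a general pro-Lie group there is exactly one further obstruction. It is carried by $G/G_0$, and we describe it in terms of open subgroups.

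As applications, we reduce the locally compact criterion to a Lie part and a compact part, and we show that all expansive automorphisms and all positively expansive endomorphisms of locally compact groups have shadowing.
\end{abstract}

\maketitle

\section{Introduction}

A dynamical system has shadowing if sequences that obey the dynamics up to small errors stay close to true orbits for all time. The property is a standard link between hyperbolicity, stability and symbolic dynamics; see \cite{AH,Pilyugin}. For an endomorphism of a topological group it is defined by means of the left uniformity, and one may ask for an algebraic condition that decides it.

The first answers concerned automorphisms. Morimoto treated vector groups and tori, and Aoki \cite{Aoki} treated solenoids. In these cases shadowing amounts to hyperbolicity. Aoki and Dateyama then analysed automorphisms of compact metrizable groups. We refer to \cite{PengLC,PengC} for an account of this work.

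The closest results to ours are due to Peng. In \cite{PengLC} he proved that an endomorphism of a Lie group has shadowing exactly when its differential is hyperbolic, and that every endomorphism of a totally disconnected locally compact group has shadowing. In \cite{PengC} he settled the compact case. There shadowing depends only on the identity component, where it is decided by two conditions on the stable image. One is a spectral condition on the dual of the connected centre, and the other is the absence of periodic simple factors.

These three cases do not combine formally into a theorem on locally compact groups. Shadowing does not pass to closed invariant subgroups in general \cite[Section~4]{PengC}, so it is not clear that it passes to the identity component. Moreover, an endomorphism need not preserve the subgroups that occur in the approximation by Lie groups.

In this paper we give one criterion for all endomorphisms of all locally compact groups, and we then extend the characterization to all pro-Lie groups. The main point is to work with Lie quotients to which the endomorphism does \emph{not} descend. On such a quotient it induces a correspondence instead of a map, and this is enough both to detect an obstruction and to correct pseudo-orbits. The earlier characterizations are not used in the proofs.

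\subsection{Main results}

Let $\LL(G)$ be the Lie algebra of one-parameter subgroups of $G$. It may be infinite-dimensional. An endomorphism $\alpha$ induces a continuous operator $\LL(\alpha)$ on it. We call an operator $T$ on a real vector space $E$ \emph{cohyperbolic} if
\[
T-\lambda:E_{\CC}\to E_{\CC}\quad\text{is surjective whenever }|\lambda|=1.
\]
In finite dimensions this is hyperbolicity, with the eigenvalue zero allowed. The shift on $\R^{\Z}$ is also cohyperbolic, although every $\lambda$ of modulus one is an eigenvalue. Dragi\v cevi\'c and Pituk \cite{DP} showed that the same condition characterizes shadowing for invertible operators on Banach spaces.

\begin{theoremA}[see Theorem~\ref{thm:A}]
For a locally compact group $G$ and $\alpha\in\End(G)$, the following are equivalent:
\begin{enumerate}
\item $\alpha$ has shadowing;
\item $\alpha|_{G_0}$ has shadowing;
\item $\LL(\alpha)$ is cohyperbolic.
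\end{enumerate}
\end{theoremA}

If (3) fails, there is an eigenfunctional along which suitably chosen errors accumulate. If (3) holds, we trace a pseudo-orbit in two steps. A fixed point argument first moves all its errors into a small compact subgroup. A descending chain condition then removes them, and this step needs no spectral assumption. Remark~\ref{rem:compact} explains how the two conditions of \cite{PengC} arise from (3).

Local compactness enters only in the second step. Call a group \emph{locally pro-Lie} if it has an open pro-Lie subgroup. This class contains all locally compact groups and all closed subgroups of products of Lie groups.

\begin{theoremB}[see Theorem~\ref{thm:B}]
Let $G$ be a locally pro-Lie group, let $\alpha\in\End(G)$, and let $\bar\alpha$ be the induced endomorphism of $G/G_0$.
\begin{enumerate}
\item $\alpha|_{G_0}$ has shadowing if and only if $\LL(\alpha)$ is cohyperbolic.
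\item $\alpha$ has shadowing if and only if both $\alpha|_{G_0}$ and $\bar\alpha$ do.
\end{enumerate}
In particular, Theorem~A holds for $G$ whenever $G/G_0$ is locally compact.
\end{theoremB}

Here the small subgroups need not be compact, and the chain condition fails. We replace it by a monotonicity argument involving fundamental groups. Proposition~\ref{prop:open} completes the characterization by expressing shadowing for $\bar\alpha$ in terms of the open subgroups of $G$. Example~\ref{ex:prodiscrete} shows that the condition on $\bar\alpha$ cannot be omitted.

For locally compact groups the criterion also has a structural form. Let $K$ be the closed subgroup generated by the one-parameter subgroups in $\bigcap_{n\geq0}\LL(\alpha)^n\LL(G)$, and let $C$ be the largest compact normal subgroup of $K$. Then $K/C$ is a connected Lie group.

\begin{theoremC}[see Theorem~\ref{thm:C}]
Let $G$ be a locally compact group and let $\alpha\in\End(G)$. Then $K$ and $C$ are $\alpha$-invariant, and $\alpha$ has shadowing if and only if:
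\begin{enumerate}
\item the endomorphism induced on $K/C$ has hyperbolic differential;
\item the compact group endomorphism $\alpha|_C$ has shadowing.
\end{enumerate}
\end{theoremC}

For an automorphism $K=G_0$, and shadowing forces $G_0/C$ to be simply connected and nilpotent. We also prove that expansiveness implies shadowing on every locally compact group.

Section~\ref{sec:pre} fixes the notation and states the results that we quote. Section~\ref{sec:lie} studies the induced correspondences on Lie quotients. Theorem~A is proved in Section~\ref{sec:lc} and Theorem~B in Section~\ref{sec:pro}. Section~\ref{sec:str} contains Theorem~C and the other applications.

\section{Preliminaries}\label{sec:pre}

Groups are Hausdorff, homomorphisms are continuous, and the identity is written $1$. Lie groups are finite-dimensional and may have any number of components. A subgroup $M$ is $\alpha$-invariant if $\alpha(M)\subseteq M$. The unit circle in $\CC$ is denoted by $\mathbb S^1$.

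\subsection{Shadowing}

Let $\alpha$ be an endomorphism of a topological group $G$. The \emph{errors} of a finite or infinite sequence $x_0,x_1,\ldots$ in $G$ are the elements $e_i:=\alpha(x_i)^{-1}x_{i+1}$.

\begin{definition}
Let $U,V\subseteq G$. The sequence $(x_i)$ is a \emph{$V$-pseudo-orbit} if all its errors lie in $V$. It is \emph{$U$-shadowed} by $x$ if $\alpha^i(x)^{-1}x_i\in U$ for all $i$. We say that $\alpha$ has \emph{shadowing} if each identity neighbourhood $U$ admits an identity neighbourhood $V$ such that all $V$-pseudo-orbits are $U$-shadowed. If this is required only of finite pseudo-orbits, we speak of \emph{finite shadowing}.
\end{definition}

On locally compact groups the two notions agree, and for automorphisms they agree with two-sided shadowing \cite[Lemmas~2.1 and~2.2]{PengLC}.

As in \cite{PengLC}, we work with the \emph{error equation}
\begin{equation}\label{eq:error}
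d_{i+1}=\alpha(d_i)e_i.
\end{equation}
Its solutions are exactly the sequences $d_i=\alpha^i(x)^{-1}x_i$ with $x\in G$. Thus $(x_i)$ is $U$-shadowed if and only if \eqref{eq:error} has a solution in $U$. Every sequence $(e_i)$ occurs as a sequence of errors.

Given a sequence $(w_i)$ in $G$, we call
\begin{equation}\label{eq:corrected}
e_i':=\alpha(w_i)e_iw_{i+1}^{-1}
\end{equation}
the \emph{corrected errors}. If $(d_i')$ solves the error equation for $(e_i')$, then $(d_i'w_i)$ solves it for $(e_i)$.

For a subgroup $M\leq G$ and $n\geq0$, put
\[
M_{[n]}:=\bigcap_{j=0}^n\alpha^{-j}(M).
\]
Then $(M_{[m]})_{[n]}=M_{[m+n]}$. The set of points that $M$-shadow a given sequence $x_0,\ldots,x_n$ is either empty or a left coset of $M_{[n]}$.

The next lemma is \cite[Lemmas~4.1 and~4.2]{PengC}, for infinite pseudo-orbits and without compactness. The argument is the same.

\begin{lemma}\label{lem:ext}
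Let $N$ be a closed normal $\alpha$-invariant subgroup of $G$, and let $\bar\alpha$ be the induced endomorphism of $G/N$. If $\alpha$ has shadowing, so does $\bar\alpha$. If $\alpha|_N$ and $\bar\alpha$ have shadowing, so does $\alpha$.
\end{lemma}

\begin{proof}
The quotient map is open, so small errors in $G/N$ lift to small errors in $G$. Solving \eqref{eq:error} in $G$ and projecting gives the first claim.

For the second, let $U$ be an identity neighbourhood and choose another, $U'$, with $U'U'\subseteq U$. There is an identity neighbourhood $W'$ such that \eqref{eq:error} is solvable in $U'$ for all errors in $W'\cap N$. Choose a symmetric identity neighbourhood $W\subseteq U'$ with $\alpha(W)WW\subseteq W'$. Since $\bar\alpha$ has shadowing, there is an identity neighbourhood $V\subseteq W$ such that, for errors in $V$, equation \eqref{eq:error} can be solved modulo $N$ by elements $w_i\in W$. The corrected errors lie in $W'\cap N$. Hence \eqref{eq:error} has a solution in $U'W\subseteq U$.
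\end{proof}

\subsection{Pro-Lie groups and their Lie algebras}

For a topological group $P$, let $\NN(P)$ be the set of closed normal subgroups $N$ such that $P/N$ is a Lie group. A closed normal subgroup containing a member of $\NN(P)$ is again a member. The group $P$ is \emph{pro-Lie} if it is complete and $\NN(P)$ is a filter base converging to $1$. In that case $P\cong\varprojlim P/N$. We use the following theorems.

\begin{itemize}
\item[(P1)] Every locally compact group has an open pro-Lie subgroup (Gleason--Yamabe; see \cite{MZ}).
\item[(P2)] Projective limits of Lie groups are pro-Lie, and so are closed subgroups of pro-Lie groups \cite[Chapter~3]{HM}, \cite{Glockner}.
\item[(P3)] If $P$ is pro-Lie and $N\in\NN(P)$, then every one-parameter subgroup of $P/N$ lifts to $P$ \cite[Chapter~4]{HM}, \cite{Glockner}.
\end{itemize}

Let $G$ have an open pro-Lie subgroup $P$. Then $G_0\subseteq P$, so $G_0$ is pro-Lie. Let $\LL(G)$ be the space of homomorphisms $X:\R\to G$ with the compact-open topology, and put $\exp X:=X(1)$. We have
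\[
\LL(G)=\LL(G_0)=\LL(P)=\varprojlim_{N\in\NN(P)}\LL(P/N),
\]
and this makes $\LL(G)$ a topological vector space. By (P3), the projections onto the spaces $\LL(P/N)$ are surjective. Every continuous linear functional on $\LL(G)$ factors through one of them. A homomorphism $\beta$ induces the continuous linear map $\LL(\beta):X\mapsto\beta\circ X$, and $\beta\circ\exp=\exp\circ\LL(\beta)$. Note that $\LL(\alpha)=\LL(\alpha|_{G_0})$.

\subsection{Duality and cohyperbolicity}

A projective limit $E$ of finite-dimensional real vector spaces is called \emph{weakly complete}. Such a space is the full algebraic dual of its topological dual $E'$; see \cite[Appendix~2]{HM}. Let $E^\dagger=E'\otimes\CC$ be the space of continuous real-linear maps $E\to\CC$. For a continuous operator $T$ on $E$, put $T^\dagger\varphi:=\varphi\circ T$.

Since $E_\CC$ is the full dual of $E^\dagger$, the map $T-\lambda$ is surjective exactly when $T^\dagger-\lambda$ is injective, and it is injective exactly when $T^\dagger-\lambda$ is surjective. In particular,
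\begin{equation}\label{eq:dual}
T\text{ is cohyperbolic}
\quad\Longleftrightarrow\quad
T^\dagger\text{ has no eigenvalue in }\mathbb S^1.
\end{equation}

\begin{lemma}\label{lem:linear}
Let $F$ be a $T$-invariant subspace of $E$.
\begin{enumerate}
\item Suppose that $T-\lambda$ is bijective on $(E/F)_\CC$ for all $\lambda\in\mathbb S^1$. Then $T$ is cohyperbolic if and only if $T|_F$ is.
\item Suppose that $\dim E/F<\infty$. Then $T$ is cohyperbolic if and only if $T|_F$ is cohyperbolic and the operator induced on $E/F$ is hyperbolic.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the snake lemma identifies the cokernels of $T-\lambda$ on $F_\CC$ and on $E_\CC$. Part (2) follows, because surjectivity passes to quotients and implies bijectivity in finite dimensions.
\end{proof}

\section{Lie quotients and shadowing}\label{sec:lie}

In this section $G$ is a group with an open pro-Lie subgroup $P$, and $\alpha\in\End(G)$. We write $\g:=\LL(G)$ and $T:=\LL(\alpha)$.

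For $N\in\NN(P)$, consider the quotient maps
\[
\pi:P\to H:=P/N,
\qquad
\rho:P_{[1]}\to R:=P_{[1]}/N_{[1]}.
\]
The subgroup $P_{[1]}$ is open in $G$, and $N_{[1]}$ is the kernel of $(\pi,\pi\alpha):P_{[1]}\to H\times H$. Hence there are homomorphisms $p,q:R\to H$ with
\[
p\circ\rho=\pi,\qquad q\circ\rho=\pi\circ\alpha\qquad\text{on }P_{[1]}.
\]
The pair $(p,q)$ is the correspondence that $\alpha$ induces on $H$.

\begin{lemma}\label{lem:corr}
The subgroup $N_{[1]}$ contains a member of $\NN(P)$. The group $R$ is a Lie group, and $\LL(\rho)$ is surjective.
\end{lemma}

\begin{proof}
Take an identity neighbourhood in $H\times H$ that contains no nontrivial subgroup. Its preimage under $(\pi,\pi\alpha)$ contains some $Q\in\NN(P)$, and then $Q\subseteq N_{[1]}$. Thus $R$ is the quotient of the open subgroup $P_{[1]}/Q$ of $P/Q$ by a closed normal subgroup. So $R$ is a Lie group, and $\LL(\rho)$ is the composite of the surjections $\g\to\LL(P/Q)\to\LL(R)$.
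\end{proof}

Let $\h$ and $\rr$ be the Lie algebras of $H$ and $R$, with fixed Euclidean norms, and let $p_*,q_*:\rr\to\h$ be the differentials of $p,q$. Then
\begin{equation}\label{eq:pencil}
(zp_*-q_*)\circ\LL(\rho)=\LL(\pi)\circ(z-T)\qquad(z\in\CC).
\end{equation}
We write $\log$ for the inverse of the exponential map of $H$ near the identity.

\subsection{The spectral obstruction}

\begin{proposition}\label{prop:nec}
If $\alpha$ has finite shadowing, then $T$ is cohyperbolic.
\end{proposition}

\begin{proof}
Suppose that $T$ is not cohyperbolic. By \eqref{eq:dual}, there are $\lambda\in\mathbb S^1$ and $0\neq\varphi\in\g^\dagger$ with $\varphi\circ T=\lambda\varphi$. After rescaling $\varphi$, choose $Y\in\g$ with $\varphi(Y)=1$. Choose $N\in\NN(P)$ such that $\varphi=\psi\circ\LL(\pi)$ for a real-linear map $\psi:\h\to\CC$. Since $\LL(\rho)$ is surjective, \eqref{eq:pencil} gives $\psi\circ q_*=\lambda\,\psi\circ p_*$.

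For $x$ near $1$ in $G$, put $f(x):=\psi(\log\pi(x))$. If $x$ is close enough to $1$, then $\rho(x)=\exp\xi$ with $\xi\in\rr$ small, and so
\begin{equation}\label{eq:eigen}
f(\alpha(x))=\psi(q_*\xi)=\lambda\psi(p_*\xi)=\lambda f(x).
\end{equation}
The smooth map $(X,X')\mapsto\log(\exp X\exp X')-X-X'$, defined near the origin of $\h\times\h$, vanishes when $X=0$ and when $X'=0$. It is therefore $O(\|X\|\|X'\|)$. Apply this with $X=\log\pi(\alpha(x))$ and $X'=t\LL(\pi)Y$, and use \eqref{eq:eigen}. We obtain an identity neighbourhood $U$ in $G$ and $\delta_0>0$ such that
\begin{equation}\label{eq:drift}
|f(x)|\leq1,\qquad
\bigl|f\bigl(\alpha(x)\exp(tY)\bigr)-\lambda f(x)-t\bigr|\leq\frac{|t|}4
\end{equation}
for all $x\in U$ and all real $t$ with $|t|\leq\delta_0$.

Let $V$ be any identity neighbourhood. Choose $0<\delta\leq\delta_0$ with $\exp(tY)\in V$ for $|t|\leq\delta$, and put
\[
t_i:=\re\lambda^{i+1},\qquad e_i:=\exp(\delta t_iY)\in V.
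\]
Suppose that $d_0,\ldots,d_n\in U$ solve \eqref{eq:error}, and put $a_i:=\re(\lambda^{-i}f(d_i))$. Since $\re\lambda^{-(i+1)}=t_i$, the estimates \eqref{eq:drift} give $|a_i|\leq1$ and
\[
a_{i+1}-a_i\geq\delta\Bigl(t_i^2-\frac14\Bigr)
=\delta\Bigl(\frac14+\frac12\re\lambda^{2i+2}\Bigr).
\]
The sums $\sum_{i<n}\re\lambda^{2i+2}$ are bounded if $\lambda^2\neq1$, and they are nonnegative if $\lambda^2=1$. Hence $2\geq a_n-a_0\geq\delta(n/4-b)$ for a constant $b$ depending only on $\lambda$. This is false for large $n$. Thus some finite $V$-pseudo-orbit is not $U$-shadowed.
\end{proof}

\subsection{Correction modulo a small subgroup}

For a hyperbolic endomorphism of a Lie group, the error equation is solved in \cite{PengLC} by a contraction built from the stable and unstable subspaces. A correspondence need not have such a splitting. We use instead a bounded right inverse of the linearized equation, as in the surjection theorem of Graves \cite{Graves}.

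\begin{proposition}\label{prop:correct}
Suppose that $T$ is cohyperbolic. Let $N\in\NN(P)$ and let $W$ be an identity neighbourhood. Then there is an identity neighbourhood $V$ such that every sequence $(e_i)_{i\geq0}$ in $V$ admits a sequence $(w_i)_{i\geq0}$ in $W$ for which the corrected errors \eqref{eq:corrected} lie in $N$.
\end{proposition}

\begin{proof}
By \eqref{eq:pencil} and the surjectivity of $\LL(\pi)$, the map
\[
A(z):=zp_*-q_*:\rr_\CC\to\h_\CC
\]
is surjective for every $z\in\mathbb S^1$. Hence $B(z):=A(z)^*(A(z)A(z)^*)^{-1}$ is a right inverse of $A(z)$ that depends smoothly on $z\in\mathbb S^1$. Its Fourier series $\sum_{k\in\Z}B_kz^k$ converges absolutely. Comparing coefficients gives
\[
p_*B_{k-1}-q_*B_k=
\begin{cases}\mathrm{id},&k=0,\\0,&k\neq0.\end{cases}
\]
Since $p_*$ and $q_*$ are real, these identities remain true when each $B_k$ is replaced by its real part. We make this replacement.

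Define bounded operators $D:\ell^\infty(\Z,\rr)\to\ell^\infty(\Z,\h)$ and $S:\ell^\infty(\Z,\h)\to\ell^\infty(\Z,\rr)$ by
\[
(D\xi)_i:=p_*\xi_{i+1}-q_*\xi_i,
\qquad
(S\eta)_i:=\sum_{k\in\Z}B_k\eta_{i+k}.
\]
The identities above say that $DS=\mathrm{id}$. Put $c:=1+\|S\|$.

For small $\xi\in\ell^\infty(\Z,\rr)$, define $\Omega(\xi)$ by
\[
\log\bigl(\exp(-q_*\xi_i)\exp(p_*\xi_{i+1})\bigr)=(D\xi)_i+\Omega(\xi)_i.
\]
Then $\Omega(\xi)_i$ is a fixed smooth function of $(\xi_i,\xi_{i+1})$, which vanishes at the origin together with its derivative. So we can choose $\varepsilon>0$ such that $\Omega$ has Lipschitz constant at most $1/(2c)$ on the closed ball of radius $\varepsilon$. As $\rho$ is open, we may also assume that $\exp\zeta\in\rho(W\cap P_{[1]})$ for all $\zeta\in\rr$ with $\|\zeta\|\leq\varepsilon$. Put
\[
V:=\pi^{-1}\bigl(\{\exp X:X\in\h,\ \|X\|\leq\varepsilon/(2c)\}\bigr).
\]

Let $e_i\in V$ for $i\geq0$. Write $\pi(e_i)=\exp\eta_i$ with $\|\eta_i\|\leq\varepsilon/(2c)$, and put $\eta_i:=0$ for $i<0$. The map $\xi\mapsto S(\eta-\Omega(\xi))$ sends the closed $\varepsilon$-ball into itself and has Lipschitz constant at most $1/2$. Its fixed point satisfies $D\xi+\Omega(\xi)=\eta$, and therefore
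\[
q(\exp\xi_i)^{-1}p(\exp\xi_{i+1})=\pi(e_i)\qquad(i\geq0).
\]
Choose $w_i\in W\cap P_{[1]}$ with $\rho(w_i)=\exp\xi_i$. The last equation becomes $\pi(\alpha(w_i))^{-1}\pi(w_{i+1})=\pi(e_i)$. Equivalently, $\alpha(w_i)e_iw_{i+1}^{-1}\in N$.
\end{proof}

\begin{corollary}\label{cor:suff}
Suppose that $T$ is cohyperbolic, and that every identity neighbourhood contains a subgroup $M$ with the following properties:
\begin{enumerate}
\item $M$ contains a member of $\NN(P)$;
\item every infinite $M$-pseudo-orbit is $M$-shadowed.
\end{enumerate}
Then $\alpha$ has shadowing.
\end{corollary}

\begin{proof}
Given an identity neighbourhood $U$, choose another, $W$, with $WW\subseteq U$. Choose $M\subseteq W$ as in the statement and $N\in\NN(P)$ with $N\subseteq M$. Let $V$ be given by Proposition~\ref{prop:correct}. Errors in $V$ are corrected by a sequence in $W$ to errors in $M$. By (2), the original error equation has a solution in $MW\subseteq U$.
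\end{proof}

\section{Endomorphisms of locally compact groups}\label{sec:lc}

We now construct the subgroups required by Corollary~\ref{cor:suff}.

\subsection{Markov subgroups}

\begin{definition}
A subgroup $M\leq G$ is \emph{Markov} for $\alpha$ if
\[
M=\alpha^n(M_{[n]})\,M_{[1]}\qquad\text{for every }n\geq0.
\]
\end{definition}

The right-hand side is always contained in $M$. The definition is a version, for subgroups that need not be open, of Willis' notion of tidiness above \cite{Willis}. That notion is the basis of the totally disconnected case in \cite{PengLC}.

\begin{lemma}\label{lem:markov}
Let $M$ be Markov and let $(x_i)_{i\geq0}$ be an $M$-pseudo-orbit. Then the sets
\[
\Sigma_n:=\{x\in G:x\text{ $M$-shadows }x_0,\ldots,x_n\}
\]
decrease, and each $\Sigma_n$ is a left coset of $M_{[n]}$.
\end{lemma}

\begin{proof}
We only have to show that $\Sigma_n\neq\varnothing$. Clearly $x_0\in\Sigma_0$. Let $x\in\Sigma_n$, and write $\alpha^n(x)^{-1}x_n=\alpha^n(z)w$ with $z\in M_{[n]}$ and $w\in M_{[1]}$. Then $xz\in\Sigma_n$ and $\alpha^n(xz)^{-1}x_n=w$. By \eqref{eq:error},
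\[
\alpha^{n+1}(xz)^{-1}x_{n+1}=\alpha(w)e_n\in M.
\]
Hence $xz\in\Sigma_{n+1}$.
\end{proof}

The next proof adapts the descending chain argument that Kitchens and Schmidt \cite{KS} used for group shifts over compact Lie groups.

\begin{lemma}\label{lem:compact-markov}
Let $G$ be a locally compact group with an open pro-Lie subgroup $P$, and let $\alpha\in\End(G)$. Every identity neighbourhood contains a compact Markov subgroup which contains a member of $\NN(P)$.
\end{lemma}

\begin{proof}
The given neighbourhood contains a compact $N\in\NN(P)$. By Lemma~\ref{lem:corr} and induction, every $N_{[n]}$ contains a member of $\NN(P)$. Fix $Q\in\NN(P)$ with $Q\subseteq N_{[1]}$.

Since $\alpha(N_{[n+1]})\subseteq N_{[n]}$, the compact subgroups $\alpha^n(N_{[n]})$ of $N$ decrease. Their images in $P/Q$ are compact Lie groups. These images are eventually constant, because first the dimension and then the number of components must stabilize. So there is $m$ such that
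\[
\alpha^m(N_{[m]})\subseteq\alpha^{m+n}(N_{[m+n]})\,Q\qquad(n\geq0).
\]

Put $M:=N_{[m]}$, and let $x\in M$ and $n\geq0$. Write $\alpha^m(x)=\alpha^{m+n}(z)y$ with $z\in N_{[m+n]}=M_{[n]}$ and $y\in Q$. The element $w:=\alpha^n(z)^{-1}x$ lies in $M$, and $\alpha^{m+1}(w)=\alpha(y)\in N$. Hence $w\in N_{[m+1]}=M_{[1]}$. Thus $x=\alpha^n(z)w$ is a factorization of the required form.
\end{proof}

\subsection{Proof of Theorem A}

\begin{theorem}\label{thm:A}
Let $G$ be a locally compact group and let $\alpha\in\End(G)$. Then the following are equivalent:
\begin{enumerate}
\item $\alpha$ has shadowing;
\item $\alpha|_{G_0}$ has shadowing;
\item $\LL(\alpha)$ is cohyperbolic.
\end{enumerate}
\end{theorem}

\begin{proof}
By (P1), the results of Section~\ref{sec:lie} apply. Proposition~\ref{prop:nec} shows that (1) implies (3).

Let $M$ be a subgroup given by Lemma~\ref{lem:compact-markov}. For any infinite $M$-pseudo-orbit, the sets $\Sigma_n$ of Lemma~\ref{lem:markov} are nonempty, compact and decreasing. A point of their intersection $M$-shadows the whole pseudo-orbit. By Corollary~\ref{cor:suff}, (3) implies (1).

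Finally, $G_0$ is locally compact and $\LL(\alpha|_{G_0})=\LL(\alpha)$. The equivalence just proved, applied to $G_0$, shows that (2) and (3) are equivalent.
\end{proof}

\begin{remark}\label{rem:compact}
For a Lie group, (3) is hyperbolicity of the differential. For a totally disconnected group, $\LL(G)=0$ and (3) is vacuous. These are the two characterizations in \cite{PengLC}.

The two conditions in \cite{PengC} can be read off from \eqref{eq:dual}. If $A$ is compact, connected and abelian, then $\LL(A)^\dagger=\widehat A\otimes_\Z\CC$. The eigenvalues of the dual map on this space are those that occur on finite-dimensional invariant subspaces of $\widehat A\otimes_\Z\mathbb Q$. If $S$ is compact, connected and semisimple, then $\LL(S)^\dagger=\bigoplus_{i\in I}\mathfrak s_i^\dagger$, where the $\mathfrak s_i$ are the simple factors. A surjective endomorphism maps $\mathfrak s_i^\dagger$ onto $\mathfrak s_{\tau(i)}^\dagger$, isometrically for the Killing forms, where $\tau$ is the injective index map of \cite{PengC}. The support of an eigenvector is finite and $\tau$-invariant. So an eigenvalue in $\mathbb S^1$ exists exactly when $\tau$ has a cycle.
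\end{remark}

\section{Endomorphisms of pro-Lie groups}\label{sec:pro}

Compactness was used twice in Section~\ref{sec:lc}, to stop a chain of subgroups and to intersect a chain of cosets. Both steps can fail for closed subgroups of a noncompact Lie group, as the subgroups $2^n\Z$ of $\R$ show. We recover them for a suitable class of subgroups.

\subsection{Tame subgroups}

In this subsection and the next, $G$ is a connected pro-Lie group and $\NN:=\NN(G)$. The family $\NN$ is closed under finite intersections. We call $M\in\NN$ \emph{tame} if the Lie group $M/Q$ has finitely many components for every $Q\in\NN$ contained in $M$. Compare the use of almost connected normal subgroups in \cite{HM}.

\begin{lemma}\label{lem:flat}
Every $N\in\NN$ contains a largest tame subgroup $N^\flat$. The group $N/N^\flat$ is discrete and torsion-free.
\end{lemma}

\begin{proof}
Consider the subgroups $M\in\NN$ that are open subgroups of $N$. For each of them, $G/M\to G/N$ is a covering of connected Lie groups. Its kernel $N/M$ is central, and it is a quotient of the finitely generated abelian group $\pi_1(G/N)$. We may therefore choose $M$ so that $N/M$ has maximal rank. Let $N^\flat\in\NN$ be the preimage of the torsion subgroup of $N/M$. Then $N/N^\flat$ is discrete, torsion-free and of the same rank.

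Let $Q\in\NN$ with $Q\subseteq N^\flat$, and let $Q'$ be the preimage of the identity component of $N^\flat/Q$. Then $Q'\in\NN$ is open in $N$, and
\[
\rank(N/Q')=\rank(N/N^\flat)+\rank(N^\flat/Q').
\]
By maximality, the finitely generated abelian group $N^\flat/Q'$ is finite. Thus $N^\flat$ is tame.

If $J\subseteq N$ is tame, then $J/(J\cap N^\flat)$ is discrete and has finitely many components, so it is finite. It embeds in the torsion-free group $N/N^\flat$, so it is trivial. Hence $J\subseteq N^\flat$.
\end{proof}

For a Lie group $F$ with finitely many components, put
\[
\kappa(F):=\bigl(\dim F,\ \rank\pi_1(F_0),\ |F/F_0|\bigr).
\]
We order these triples lexicographically. This is a well-ordering.

\begin{lemma}\label{lem:kappa}
Let $a:F'\to F$ be a homomorphism of Lie groups with finitely many components. If $\ker a$ is discrete and torsion-free, then $\kappa(F')\leq\kappa(F)$. If moreover equality holds, then $a$ is bijective.
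\end{lemma}

\begin{proof}
The differential of $a$ is injective, so $\dim F'\leq\dim F$. Suppose that the dimensions agree. Then $F_0'\to F_0$ is a covering, and there is an exact sequence
\[
0\to\pi_1(F_0')\to\pi_1(F_0)\to F_0'\cap\ker a\to0.
\]
Hence $\rank\pi_1(F_0')\leq\rank\pi_1(F_0)$. Suppose that the ranks also agree. Then $F_0'\cap\ker a$ is finite, so $\ker a$ is finite and therefore trivial. As $a(F_0')=F_0$, the map $a$ embeds $F'/F_0'$ in $F/F_0$. If these groups have the same order, then $a$ is onto.
\end{proof}

\begin{lemma}\label{lem:cosets}
A nonempty, downward directed family $\mathcal F$ of cosets of tame subgroups has nonempty intersection.
\end{lemma}

\begin{proof}
By Zorn's lemma, we may assume that $\mathcal F$ is maximal among such families. We show that, for every $Q\in\NN$, some member of $\mathcal F$ lies in a coset of $Q$. Then $\mathcal F$ is a Cauchy filter base of closed sets, and the completeness of $G$ finishes the proof.

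Fix $Q$. For tame $M$, put $F_M:=M/(M\cap Q)^\flat$. This is a Lie group with finitely many components. If $M'\subseteq M$ are tame, then $(M'\cap Q)^\flat\subseteq(M\cap Q)^\flat$, so the inclusion induces a homomorphism $F_{M'}\to F_M$. Its kernel lies in $(M'\cap Q)/(M'\cap Q)^\flat$, and so it is discrete and torsion-free.

Choose $xM\in\mathcal F$ with $\kappa(F_M)$ minimal, and put $J:=(M\cap Q)^\flat$. Let $x'M'\in\mathcal F$ be contained in $xM$. Then $M'\subseteq M$, and $F_{M'}\to F_M$ is bijective by Lemma~\ref{lem:kappa}. This means that
\[
JM'=M\qquad\text{and}\qquad M'\cap J=(M'\cap Q)^\flat.
\]
By the first equality, $x'M'\cap xJ$ is nonempty. By the second, it is a coset of a tame subgroup. Adding all these intersections to $\mathcal F$ gives a downward directed family that contains $xM\cap xJ=xJ$. By maximality $xJ\in\mathcal F$, and $xJ\subseteq xQ$.
\end{proof}

\subsection{The connected case}

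Let $\alpha\in\End(G)$. By Lemma~\ref{lem:corr}, $N\in\NN$ implies $N_{[1]}\in\NN$.

\begin{lemma}\label{lem:tame-markov}
Every $N\in\NN$ contains a Markov subgroup $M\in\NN$ such that $M_{[n]}$ is tame for every $n\geq0$.
\end{lemma}

\begin{proof}
Define tame subgroups by
\[
N^{(0)}:=N^\flat,\qquad N^{(k+1)}:=\bigl(N^{(k)}_{[1]}\bigr)^\flat,
\]
and put $F^{(k)}:=N^{(k)}/N^{(k+1)}$. Each $F^{(k)}$ is a Lie group with finitely many components. For $k\geq1$, the map $\alpha$ induces a homomorphism $a_k:F^{(k)}\to F^{(k-1)}$. Its kernel is $N^{(k)}_{[1]}/N^{(k+1)}$, which is discrete and torsion-free by Lemma~\ref{lem:flat}.

By Lemma~\ref{lem:kappa}, the sequence $\kappa(F^{(k)})$ is nonincreasing, hence eventually constant. So there is $m\geq1$ such that $a_k$ is bijective for all $k\geq m$. Put $M:=N^{(m)}$. Injectivity gives $N^{(k+1)}=N^{(k)}_{[1]}$ for $k\geq m$. Hence $M_{[n]}=N^{(m+n)}$ is tame. Surjectivity of the composite $F^{(m+n)}\to F^{(m)}$, which is induced by $\alpha^n$, gives $M=\alpha^n(M_{[n]})M_{[1]}$.
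\end{proof}

\begin{proposition}\label{prop:connected}
An endomorphism $\alpha$ of a connected pro-Lie group has shadowing if and only if $\LL(\alpha)$ is cohyperbolic.
\end{proposition}

\begin{proof}
Necessity is Proposition~\ref{prop:nec}. For sufficiency, let $M$ be as in Lemma~\ref{lem:tame-markov}; it can be chosen inside any identity neighbourhood. For an infinite $M$-pseudo-orbit, the sets $\Sigma_n$ of Lemma~\ref{lem:markov} are decreasing cosets of tame subgroups. By Lemma~\ref{lem:cosets} they have a common point, which $M$-shadows the pseudo-orbit. Now apply Corollary~\ref{cor:suff}.
\end{proof}

\subsection{Proof of Theorem B}

For the rest of this section, $G$ is locally pro-Lie, $\alpha\in\End(G)$, and $\bar\alpha$ is the induced endomorphism of $G/G_0$.

\begin{theorem}\label{thm:B}
The restriction $\alpha|_{G_0}$ has shadowing if and only if $\LL(\alpha)$ is cohyperbolic. The endomorphism $\alpha$ has shadowing if and only if both $\alpha|_{G_0}$ and $\bar\alpha$ do. If $G/G_0$ is locally compact, then $\bar\alpha$ always has shadowing.
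\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{prop:connected} for $G_0$. If $\alpha$ has shadowing, then $\LL(\alpha)$ is cohyperbolic by Proposition~\ref{prop:nec}, so $\alpha|_{G_0}$ has shadowing. The rest of the second statement is Lemma~\ref{lem:ext}. The last statement follows from Theorem~\ref{thm:A}, because $\LL(G/G_0)=0$.
\end{proof}

\begin{corollary}
If $G/G_0$ is locally compact, then the following are equivalent:
\begin{enumerate}
\item $\alpha$ has shadowing;
\item $\alpha$ has finite shadowing;
\item the linear operator $\LL(\alpha)$ has shadowing on $\LL(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:B} and Proposition~\ref{prop:nec}, each of (1) and (2) is equivalent to cohyperbolicity of $\LL(\alpha)$. So is (3), by Proposition~\ref{prop:connected}. Indeed, the additive group of a weakly complete space $E$ is a connected pro-Lie group with $\LL(E)\cong E$.
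\end{proof}

\subsection{The totally disconnected quotient}

It remains to decide when $\bar\alpha$ has shadowing.

\begin{proposition}\label{prop:open}
The endomorphism $\bar\alpha$ has shadowing if and only if every open subgroup $U$ of $G$ contains an open subgroup $V$ such that:
\begin{itemize}
\item[(a)] $V\subseteq\alpha^n(U_{[n]})\,U_{[n]}$ for every $n\geq0$;
\item[(b)] whenever the cosets $y_nV_{[n]}$, $n\geq0$, form a decreasing sequence, $\bigcap_ny_nU_{[n]}\neq\varnothing$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $P$ be an open pro-Lie subgroup. For $N\in\NN(P)$, the image of $G_0$ in $P/N$ is the identity component, by (P3). Hence $G_0N$ is open. It follows that the open normal subgroups of $P/G_0$ form a base at the identity of $G/G_0$. Every open subgroup of $G$ contains $G_0$, so (a) and (b) may be read in $G/G_0$. We pass to this quotient and again write $G$, $P$ and $\alpha$. Completeness will not be used.

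Suppose that $\alpha$ has shadowing. Choose an open subgroup $V\subseteq U$ such that $V$-pseudo-orbits are $U$-shadowed. For $v\in V$, consider the pseudo-orbit $1,\ldots,1,v,\alpha(v),\ldots$, with $v$ at time $n$. Let $x$ be a $U$-shadowing point. Then $w:=\alpha^n(x)^{-1}v\in U_{[n]}$. Also $\alpha^i(x)\in U$ for $i<n$, and $\alpha^n(x)=vw^{-1}\in U$. Thus $x\in U_{[n]}$, which proves (a).

Next let the cosets $y_nV_{[n]}$ decrease. The sequence $\alpha^i(y_{i+1})$ has errors $\alpha^{i+1}(y_{i+1}^{-1}y_{i+2})\in V$. So there is $x$ with $\alpha^i(x^{-1}y_{i+1})\in U$ for all $i$. If $i\leq n$, then $y_{i+1}$ and $y_n$ both lie in $y_iV_{[i]}$, and hence $\alpha^i(x^{-1}y_n)\in U$. Therefore $x\in y_nU_{[n]}$ for all $n$, which proves (b).

For the converse, we first deduce finite shadowing from (a). Let $U\subseteq P$ be an open subgroup. Shrinking $V$, we may assume that it satisfies (a) and is normal in $P$. We show that \eqref{eq:error} is solvable in $U$ for any $e_0,\ldots,e_{n-1}\in V$, by induction on the number of nontrivial errors. If there are none, take $d_i=1$. If $e_k\neq1$, write $e_k=\alpha^n(z)w$ with $z,w\in U_{[n]}$, and put
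\[
w_i:=\begin{cases}
\alpha^{n-k-1+i}(z)^{-1},&0\leq i\leq k,\\
\alpha^{i-k-1}(w),&k<i\leq n.
\end{cases}
\]
All $w_i$ lie in $U$. The corrected errors are $e_k'=1$ and $e_i'=w_{i+1}e_iw_{i+1}^{-1}\in V$ for $i\neq k$. By induction they admit a solution $(d_i')$ in $U$, and $(d_i'w_i)$ is the required solution.

Finally, let $U$ be an open subgroup and let $V\subseteq U$ satisfy (b). Choose an identity neighbourhood $W$ such that finite $W$-pseudo-orbits are $V$-shadowed. For an infinite $W$-pseudo-orbit $(x_i)$, the points that $V$-shadow $x_0,\ldots,x_n$ form a coset $y_nV_{[n]}$, and these cosets decrease. Any point of $\bigcap_ny_nU_{[n]}$ then $U$-shadows $(x_i)$.
\end{proof}

\begin{example}\label{ex:prodiscrete}
Let $A:=\bigoplus_{k\geq1}\Z/2\Z$ be discrete. Let $G\leq A^\Z$ consist of the sequences $(x_j)$ such that, for every $k$, the $k$-th component of $x_j$ is a $k$-periodic function of $j$. Then $G$ is closed, so it is a totally disconnected abelian Polish pro-Lie group. It is not discrete, since a nonzero sequence of large period can vanish on any prescribed finite set. The left shift $\sigma$ is an automorphism of $G$.

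Put $U:=\{x\in G:x_0=0\}$. An element of $U_{[n]}$ or of $\sigma^n(U_{[n]})$ vanishes at $n+1$ consecutive places, so its $k$-th component is zero for all $k\leq n+1$. Hence
\[
\bigcap_{n\geq0}\bigl(\sigma^n(U_{[n]})+U_{[n]}\bigr)=\{0\},
\]
and (a) fails. Thus $\sigma$ does not have shadowing, although $G_0$ and $\LL(G)$ are trivial. So Theorem~A does not extend unchanged to all pro-Lie groups.
\end{example}

\section{The structure of shadowing endomorphisms}\label{sec:str}

In this section $G$ is locally compact, $\alpha\in\End(G)$, $\g:=\LL(G)$ and $T:=\LL(\alpha)$.

\subsection{The Lie part and the compact part}

We use a Lie algebra version of the stable image of \cite[Section~3]{PengC}. Put
\[
\g_\infty:=\bigcap_{n\geq0}T^n\g,
\qquad
K:=\overline{\langle\exp\g_\infty\rangle}.
\]
The group $K$ is connected and locally compact. Such a group has a largest compact normal subgroup $C$, and $K/C$ is a Lie group \cite{Iwasawa,MZ}.

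\begin{theorem}\label{thm:C}
The subgroups $K$ and $C$ are $\alpha$-invariant. The endomorphism $\alpha$ has shadowing if and only if the endomorphism induced on $K/C$ has hyperbolic differential and $\alpha|_C$ has shadowing.
\end{theorem}

\begin{proof}
Let $T'$ be the transpose of $T$ on $\g'$, and put $Z:=\bigcup_n\ker(T')^n$. Since $\g$ is the full dual of $\g'$, the space $T^n\g$ is the annihilator of $\ker(T')^n$. Hence $\g_\infty$ is the annihilator of $Z$, that is, the full dual of $\g'/Z$. The operator induced by $T'$ on $\g'/Z$ is injective, so $T\g_\infty=\g_\infty$.

It follows that $\alpha(K)$ is a dense subgroup of $K$. It normalizes the compact group $\alpha(C)$, whose normalizer is closed. So $\alpha(C)$ is normal in $K$, and $\alpha(C)\subseteq C$.

The closed invariant subspace $\LL(K)$ contains $\g_\infty$. Therefore $\g/\LL(K)$ is the full dual of a $T'$-invariant subspace of $Z$. On this subspace $T'$ is locally nilpotent, so $T'-\lambda$ is bijective on its complexification for all $\lambda\neq0$. By Lemma~\ref{lem:linear}(1), $T$ is cohyperbolic if and only if $T|_{\LL(K)}$ is.

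By (P3), $\LL(K)/\LL(C)\cong\LL(K/C)$, and this space is finite-dimensional. By Lemma~\ref{lem:linear}(2), $T|_{\LL(K)}$ is cohyperbolic if and only if the operator induced on $\LL(K/C)$ is hyperbolic and $T|_{\LL(C)}$ is cohyperbolic. It remains to apply Theorem~\ref{thm:A} to $G$ and to $C$.
\end{proof}

The reduction to $G_0$ is a special case of a more general hereditary property.

\begin{corollary}
Let $H$ be a closed $\alpha$-invariant subgroup of $G$ such that $\LL(H)$ has finite codimension in $\g$. If $\alpha$ has shadowing, so does $\alpha|_H$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:A} with Lemma~\ref{lem:linear}(2).
\end{proof}

The codimension hypothesis cannot be omitted, as the constant sequences in the full shift over the circle show \cite[Section~4]{PengC}.

\subsection{The automorphism case}

\begin{corollary}
Let $\alpha\in\Aut(G)$, and let $C$ be the largest compact normal subgroup of $G_0$. Then $\alpha$ has shadowing if and only if $\alpha|_C$ has shadowing and $G_0/C$ is a simply connected nilpotent Lie group on which $\alpha$ induces a hyperbolic automorphism.
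\end{corollary}

\begin{proof}
Here $\g_\infty=\g$. By (P3), the subgroup generated by $\exp\g$ maps onto every Lie quotient of $G_0$, so $K=G_0$. In view of Theorem~\ref{thm:C}, we only need to show that hyperbolicity forces $G_0/C$ to be nilpotent and simply connected. A finite-dimensional Lie algebra is nilpotent if it has an automorphism with no root of unity as an eigenvalue \cite{Jacobson}. So $G_0/C$ is nilpotent. Its maximal compact subgroup is then central, and hence trivial by the choice of $C$. Thus $G_0/C$ is simply connected.
\end{proof}

\subsection{Expansiveness}

An endomorphism $\alpha$ is \emph{positively expansive} if $\bigcap_{n\geq0}\alpha^{-n}(U)=\{1\}$ for some identity neighbourhood $U$. An automorphism is \emph{expansive} if this holds with the intersection taken over $n\in\Z$. See \cite{Shah} for the structure of expansive automorphisms. The following result is proved in \cite{PengLC} for Lie groups and for totally disconnected groups.

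\begin{corollary}
Every expansive automorphism and every positively expansive endomorphism of a locally compact group has shadowing.
\end{corollary}

\begin{proof}
In the first case let $n$ range over $\Z$ and put $\Lambda:=\CC[u,u^{-1}]$. In the second let $n\geq0$ and put $\Lambda:=\CC[u]$. Regard $\g^\dagger$ as a $\Lambda$-module, with $u$ acting as $T^\dagger$. Let $U$ be as in the definition. Choose an open pro-Lie subgroup $P$ and $N\in\NN(P)$ with $N\subseteq U$, and let $\pi:P\to P/N$ be the quotient map.

If $\LL(\pi)T^nX=0$ for all $n$, then $\alpha^n(\exp tX)\in N$ for all $n$ and $t$, and so $X=0$. Thus the functionals $\psi\circ\LL(\pi)\circ T^n$, with $\psi\in\LL(P/N)'$, separate the points of $\g$. Since $\g$ is the full dual of $\g'$, they span $\g'$. Hence $\g^\dagger$ is a finitely generated $\Lambda$-module, and so it is Noetherian.

Let $\lambda\in\mathbb S^1$. Suppose that $\lambda$ is an eigenvalue of $T$ on $\g_\CC$. The real and imaginary parts of an eigenvector span a nonzero finite-dimensional invariant subspace in which all $T$-orbits are bounded. A suitable small $X$ in it gives an element $\exp X\neq1$ whose whole orbit lies in $U$, a contradiction. So $T-\lambda$ is injective, and therefore $T^\dagger-\lambda$ is surjective.

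A surjective endomorphism of a Noetherian module is injective. By \eqref{eq:dual}, $T$ is cohyperbolic, and Theorem~\ref{thm:A} applies.
\end{proof}

\end{document}
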